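# Play It Again: Axiomatizing Game Algebra with Iteration via Alternating Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Game algebra describes two-player games built by choice, sequential composition and role switching, up to the outcomes that the players can enforce. Goranko and Venema axiomatized its identities in the absence of iteration. We prove that one unfolding law and one induction rule extend their axioms to a complete system for games with iteration. The proof identifies the valid identities with equivalences under a fair form of alternating simulation, and turns a simulation into a derivation by inserting dominated moves. We then treat the one-player case, and give a finite Horn axiomatization of regular expressions modulo simulation equivalence that needs no side conditions and no auxiliary operations.

## 1 INTRODUCTION

A game between a controller and an environment can be summarized by the map that sends a set of goal states to the states from which the controller can enforce it. Following Parikh [20], games are combined by choice, sequential composition, exchange of roles and iteration. *Game algebra* asks which combinations always denote the same map [3]. Without iteration, van Benthem conjectured a complete list of laws, and Goranko [12] and Venema [25] proved the conjecture in 2003. For one-player programs with iteration, the corresponding answer is Kozen's completeness theorem for Kleene algebra [17]. To our knowledge, the case of games with iteration has remained open.

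Two difficulties separate this case from the known ones. Both players can iterate, so terms contain nested least and greatest fixed points. Moreover, the law $x(y\vee z)=xy\vee xz$ fails, and the determinization arguments of Kleene algebra fail with it. An induction rule is useful only if the invariants it requires can be written as terms.

We obtain these invariants by a construction that resembles the pruning that Gleizer, Madnani and Mazo [11] use to minimize transition systems. Following them, we compare systems by alternating simulation equivalence, under which a move of either player may be deleted when another move dominates it. Our construction inserts such moves instead. Given a simulation of $e$ by $f$, we offer the environment in a loop of $e$ some additional moves, taken from $f$. The enlarged loop is expressible by a term, and the induction rule proves that the added moves were dominated.

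Our main result is that the iteration-free axioms, together with
$$1\vee xx^*\le x^*\qquad\text{and}\qquad xy\le y\ \Rightarrow\ x^*y\le y,$$
derive every valid identity of game algebra with iteration (Theorem 6). The proof has three parts: (i) making every loop guarded; (ii) building a finite countermodel when there is no simulation; and (iii) building a derivation when there is one. As in [12], terms contain no tests and no constants for an immediate win or loss.

These derivations use the environment's choice even if the identity mentions only the controller. As a case study, we therefore consider regular expressions in their own signature. We prove that Cohen's weak Kleene algebra [5], with one further Horn axiom, is sound and complete for simulation equivalence (Theorem 11). The same system axiomatizes the identities of monodic tree languages (Corollary 12).

### 1.1 Related Work

The closest results are [12, 25]. Goranko's proof already deletes dominated moves, in order to reach canonical forms of iteration-free terms. Alternating simulation, including a fair version, is due to Alur et al. [2], and simulation between alternating automata is studied in [10]. The pruning in [11] generalizes that of Bustan and Grumberg [4].

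Parikh's game *logic* also has formulas, negation and tests. The completeness proof for his calculus in [8] relies on a system later shown to be incomplete [15], and an extended calculus is proved complete in [1]. Such calculi do not yield derivations within game algebra, and we make no claim about them.

Santocanale [23] converts strategies into fixed-point inductions for lattices with unrestricted binders. Pradic [21] axiomatizes an algebra of Weihrauch degrees by means of a Büchi simulation game. That algebra has meets and iteration, but it has no dual and satisfies laws that fail for games. Our proof shares their general plan. Strengthening a fixed point by side information goes back to Kozen [16], and intersections serve as invariants in [6].

For regular expressions, Milner's system [19] is complete for bisimilarity [13]. Like Salomaa's system [22], it has a side condition about the empty word. For simulation, completeness is known with unrestricted binders [9] or an infinitary continuity assumption [18]. Cohen [5] reduced the completeness of weak Kleene algebra to a statement of Takai and Furusawa [24], whose proof he reports to be flawed. Theorem 11 uses one more axiom and is unconditional. It does not assert that weak Kleene algebra alone is complete.

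### 1.2 Notation

We write $x\le y$ for $x\vee y=y$. A *Horn axiom* is an implication from finitely many equations to an equation. An equation is derivable from a set of Horn axioms exactly when it holds in all models of that set.

## 2 Preliminaries

### 2.1 Boards and Game Algebra

*Terms* are built from atomic games $g$ and the idle game $1$ by the operations $x\vee y$, $x\wedge y$, $xy$, $x^d$ and $x^*$. We abbreviate $((x^d)^*)^d$ to $x^\times$.

A *board* is a set $S$ with a monotone map on the subsets of $S$ for each atom. Every term then denotes a monotone map. The operations $\vee$ and $\wedge$ are pointwise union and intersection, $1$ is the identity, and
$$(xy)(Y)=x(y(Y)),\qquad x^d(Y)=S\setminus x(S\setminus Y),\qquad x^*(Y)=\mu Z.\ Y\cup x(Z).$$
Consequently $x^\times(Y)=\nu Z.\ Y\cap x(Z)$.

A *finite transition board* has a finite set $S$ and, for each atom and state, a nonempty family of *actions*. An action is a nonempty set of successor states, and $s\in g(Y)$ if some action of $g$ at $s$ is contained in $Y$. Thus the controller picks an action and the environment picks a successor. In $g^d$ their roles are exchanged.

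The system $\mathsf{GA}^*$ consists of the following axioms.

- **(G1)** The distributive lattice laws for $\vee$ and $\wedge$.
- **(G2)** The monoid laws for composition and $1$.
- **(G3)** $x^{dd}=x$, $\ (x\vee y)^d=x^d\wedge y^d$, $\ (xy)^d=x^dy^d$, $\ 1^d=1$.
- **(G4)** $(x\vee y)z=xz\vee yz$, $\ xy\le x(y\vee z)$.
- **(G5)** $1\vee xx^*\le x^*$.
- **(G6)** $xy\le y\Rightarrow x^*y\le y$.

Axioms (G1)–(G4) are the iteration-free ones. All six hold on every board. For (G6), note that $xy\le y$ makes $y(Y)$ a prefixed point of $Z\mapsto y(Y)\cup x(Z)$.

By (G4), composition is monotone in both arguments. Hence the axioms give
$$z\vee xy\le y\ \Rightarrow\ x^*z\le y,\qquad\qquad x^*=1\vee xx^*. \tag{1}$$
The equation follows from (G5) and the implication with $z=1$ and $y=1\vee xx^*$. By (G3), every derived law has a *dual*, obtained by reversing the order and exchanging $\vee$ with $\wedge$ and $*$ with $\times$. In particular, $(x\wedge y)z=xz\wedge yz$.

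### 2.2 Terms as Transition Systems

A *literal* is $g$ or $g^d$. A *normal term* is built from literals and $1$ by $\vee$, $\wedge$, composition, $*$ and $\times$. Its subterms $v^*$ and $v^\times$ are *loops* with *body* $v$.

A normal term is *active* if it is a literal, a join or meet of two active terms, or a product with at least one active factor. It is *guarded* if all its loop bodies are active. The next two lemmas are proved in Appendix A.

**Lemma 1.** *Every term is provably equal in $\mathsf{GA}^*$ to a guarded term.*

The *graph* of a normal term has one node for each subterm occurrence and an additional node $\mathsf{exit}$. Each occurrence $u$ has a continuation $\mathrm{nx}(u)$. The continuation of the root is $\mathsf{exit}$. The other continuations and the edges are as follows.

| Node $u$ | Continuations of its children | Edges from $u$ lead to |
|---|---|---|
| a literal or $1$ | none | $\mathrm{nx}(u)$ |
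| $vw$ | $\mathrm{nx}(v)=w,\ \mathrm{nx}(w)=\mathrm{nx}(u)$ | $v$ |
| $v\vee w$ or $v\wedge w$ | $\mathrm{nx}(v)=\mathrm{nx}(w)=\mathrm{nx}(u)$ | $v$ and $w$ |
| $v^*$ or $v^\times$ | $\mathrm{nx}(v)=u$ | $v$ and $\mathrm{nx}(u)$ |

The controller owns the $\vee$- and $*$-nodes, and the environment owns the $\wedge$- and $\times$-nodes. A node *lies in* $u$ if it is $u$ or an occurrence inside $u$.

**Lemma 2.**

1. *An edge from a node in $u$ leads to a node in $u$ or to $\mathrm{nx}(u)$. It leads to $u$ itself only if $u$ is a loop.*
2. *Every closed walk visits a loop in which all of its nodes lie.*
3. *In a guarded term, every closed walk visits a literal.*

The nodes that an infinite path visits infinitely often are those of a closed walk. The loop given by Lemma 2(2) is the *top loop* of the path.

Fix a finite transition board and a goal set $Y$. The *evaluation game* is played on pairs $(s,u)$ of a state and a node. The play follows the graph, and the owner of a node picks the edge. At a literal, the players also play that literal to update $s$. At $\mathsf{exit}$, the controller wins exactly when $s\in Y$. It wins an infinite play exactly when the top loop is a $\times$-loop.

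**Fact A** ([7]; see [14] for game logic). *Put $\mathrm{val}(\mathsf{exit})=Y$ and $\mathrm{val}(u)=u(\mathrm{val}(\mathrm{nx}(u)))$. The controller has a winning strategy from $(s,u)$ if $s\in\mathrm{val}(u)$, and the environment has one otherwise.*

This is the game semantics of the modal $\mu$-calculus, with one variable for each loop and with $g$ and $g^d$ read as $\Diamond\Box$ and $\Box\Diamond$.

### 2.3 Fair Alternating Simulation

Consider a guarded term. A *step* from a node $p$ is a path from $p$ that stops as soon as it is at a literal or at $\mathsf{exit}$. Its *label* is that literal or $\mathsf{exit}$. If it stops at a literal occurrence $u$, its *target* is $\mathrm{nx}(u)$.

By Lemma 2(3), the steps from $p$ are the branches of a finite tree. Reading the controller's nodes as joins and the environment's nodes as meets turns this tree into a lattice term $T_p$, with one variable for each step.

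A *controller option* at $p$ is a set of steps obtained by keeping one argument of every join and both arguments of every meet. An *environment option* is defined dually. In any distributive lattice,
$$T_p[c_\lambda]=\bigvee_{L}\ \bigwedge_{\lambda\in L}c_\lambda=\bigwedge_{R}\ \bigvee_{\lambda\in R}c_\lambda, \tag{2}$$
where $L$ ranges over controller options and $R$ over environment options.

**Definition (Simulation game).** Let $e$ and $f$ be guarded. A *position* is a pair $(p,q)$ of a node of $e$ and a node of $f$. The play starts at the two roots and proceeds in rounds.

1. Spoiler picks a controller option $L$ at $p$ and an environment option $R$ at $q$.
2. Duplicator picks a *move* $(\lambda,\rho)\in L\times R$ whose two steps have the same label. She loses if there is none.
3. If the label is $\mathsf{exit}$, she wins. Otherwise the play continues at the pair of targets.

An infinite play traces a path in each graph. Duplicator wins it if the top loop in $e$ is a $*$-loop or the top loop in $f$ is a $\times$-loop. We write $e\preceq f$ if she has a winning strategy.

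For a loop $u$, being the top loop means that $u$ is visited infinitely often and the nodes outside $u$ only finitely often. Duplicator therefore has a Rabin objective on a finite arena.

**Fact B** ([26]). *From each vertex of a finite Rabin game, either the Rabin player has a positional winning strategy or the opponent has a finite-memory winning strategy.*

Our running example is
$$e_0=a^*b,\qquad f_0=\big(b\vee a(a\vee b)\big)^*.$$
Duplicator can always match Spoiler's label, and every infinite play stays in the loop $a^*$. Hence $e_0\preceq f_0$.

## 3 Main result

We prove that $\mathsf{GA}^*$ derives every inequality $e\le f$ that holds on all finite transition boards. We first outline the argument, and then treat the two possible outcomes of the simulation game.

### 3.1 Overview of the proof

**Step 0: Guard the loops.** By Lemma 1, we may assume that $e$ and $f$ are guarded.

**Step 1: Turn a strategy of Spoiler into a board.** The states of the board are the configurations of the strategy. Two additional states reconcile the requirements on $g$ with those on $g^d$.

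**Step 2: Turn a strategy of Duplicator into a derivation.** Each strongly connected part of her strategy singles out a $*$-loop of $e$ or a $\times$-loop of $f$. In the first case, we give the environment additional moves at the head of the loop. This disposes of all of Duplicator's moves through that head, so induction applies to the remaining ones. Rule (1) then shows that the added moves changed nothing. The second case is dual.

### 3.2 From Spoiler to boards: countermodel results

**Lemma 3.** *Let $e,f$ be guarded. If $e\not\preceq f$, then $e\le f$ fails on some finite transition board.*

*Proof.* By Fact B, Spoiler has a finite-memory winning strategy. The states of the board are the reachable pairs $s$ of a position and a memory state, together with two new states $\top$ and $\bot$. At $s$ the strategy picks options $L_s$ and $R_s$. An answer $(\lambda,\rho)$ labelled by a literal leads to a state $s[\lambda,\rho]$.

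**Defining the actions.** For steps $\lambda\in L_s$ and $\rho\in R_s$ labelled by literals, put
$$N_\lambda=\{\top\}\cup\{s[\lambda,\rho']\mid \rho'\in R_s\text{ has the label of }\lambda\},$$
$$M_\rho=\{\bot\}\cup\{s[\lambda',\rho]\mid \lambda'\in L_s\text{ has the label of }\rho\}.$$
The actions of $g$ at $s$ are $\{\top,\bot\}$, the sets $N_\lambda$ with $\lambda$ labelled $g$, and the sets $M_\rho$ with $\rho$ labelled $g^d$. The only action at $\top$ is $\{\top\}$, and the only action at $\bot$ is $\{\bot\}$. The goal set is
$$Y=\{\top\}\cup\{s\mid L_s\text{ contains a step labelled }\mathsf{exit}\}.$$

When the label of $\lambda$ is played at $s$, the controller can force the outcome into $N_\lambda$. If the label is $g$, then $N_\lambda$ is an action. If it is $g^d$, then $N_\lambda$ meets every action of $g$: those of the first two kinds in $\top$, and $M_\rho$ in $s[\lambda,\rho]$. Symmetrically, when the label of $\rho$ is played, the environment can force the outcome into $M_\rho$.

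**Evaluating the terms.** For $s\in\{\top,\bot\}$, induction on terms shows that $s\in x(Z)$ exactly when $s\in Z$. By Fact A, the controller wins every position $(\top,u)$ of the evaluation game, and the environment wins every position $(\bot,u)$.

Let $s_0$ be the initial configuration. In the evaluation game of $e$ from $s_0$, the controller plays as follows. At a configuration $s$, it makes the choices that define $L_s$, so the play runs along some $\lambda\in L_s$. If $\lambda$ is labelled $\mathsf{exit}$, then $s\in Y$. Otherwise the controller forces $N_\lambda$. The play then reaches $\top$, where the controller wins, or a configuration $s[\lambda,\rho]$, whose node in $e$ is the current node. An infinite play that avoids $\top$ traces the path in $e$ of a simulation play won by Spoiler. Its top loop is thus a $\times$-loop. Hence $s_0\in e(Y)$.

In the evaluation game of $f$, the environment likewise follows $R_s$ and forces $M_\rho$. If $\rho$ is labelled $\mathsf{exit}$, then no step of $L_s$ is, because Spoiler's strategy is winning. So $s\notin Y$. The environment also wins at $\bot$, and an infinite play that avoids $\bot$ has a $*$-loop as its top loop. Hence $s_0\notin f(Y)$. ∎

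### 3.3 From Duplicator to derivations: completeness results

Fix a model $A$ of $\mathsf{GA}^*$ and values for the atoms. Write $[u]\in A$ for the value of the subterm at $u$. If a step $\lambda$ visits a node $h$, which it can do only once, let $\lambda|h$ be its suffix from $h$. The following notion lets us alter the moves available at the head of a loop.

**Definition (Valuation).** A *valuation* $\alpha$ for a guarded term consists of a *head* $h$, which is a loop or $\mathsf{exit}$, and an element $c_\kappa\in A$ for each step $\kappa$ from $h$. Its *interior* consists of the nodes in the body of $h$, or of all subterm occurrences if $h=\mathsf{exit}$. Its *scope* is the interior together with $h$. Nodes in the scope receive the values
$$\alpha(h)=T_h[c_\kappa],\qquad\qquad \alpha(p)=[p]\,\alpha(\mathrm{nx}(p))\quad\text{for interior }p. \tag{3}$$
A step $\lambda$ from a node in the scope receives a value as follows.

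- If $\lambda$ visits $h$, then $\alpha(\lambda)=c_{\lambda|h}$.
- Otherwise $\lambda$ is called *live*. By Lemma 2(1), it stays in the interior, so it has a literal $a$ as label and a target $p'$ in the scope. We put $\alpha(\lambda)=[a]\,\alpha(p')$.

The recursion (3) is well founded, since iterating $\mathrm{nx}$ from an interior node leads to $h$. Note that prefixing an interior node to a step does not change the value of the step.

**Lemma 4.** *For every $p$ in the scope of $\alpha$, we have $\alpha(p)=T_p[\alpha(\lambda)]$.*

*Proof.* For the head and for literals, this holds by definition. At any other node, $\alpha(p)$ is the join of the values of its successors if the controller owns $p$, their meet if the environment owns $p$, and the value of the only successor otherwise. For $1$, products, joins and meets, this follows from (G2), (G4) and its dual. For $p=v^*$, (1) gives
$$\alpha(p)=\alpha(\mathrm{nx}(p))\vee[v]\,\alpha(p)=\alpha(\mathrm{nx}(p))\vee\alpha(v),$$
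and $p=v^\times$ is dual. The lemma follows by induction on the length of the longest step from $p$. ∎

Suppose now that $e\preceq f$, and fix a positional winning strategy for Duplicator. A *strategy move* is a move that it prescribes at some reachable position against some choice of Spoiler.

**Lemma 5.** *Let $\alpha,\beta$ be valuations for $e,f$. Let $V$ be a set of reachable positions whose components lie in the respective scopes, and let $C$ be a set of strategy moves from positions in $V$. Suppose that:*

1. *every move in $C$ consists of two live steps and leads to a position in $V$;*
2. *every other strategy move $(\lambda,\rho)$ from a position in $V$ satisfies $\alpha(\lambda)\le\beta(\rho)$.*

*Then $\alpha(p)\le\beta(q)$ for all $(p,q)\in V$.*

*Proof.* We use induction on $|C|$, for all $\alpha,\beta,V$ at once. Say that a position or a move *fails* if its $\alpha$-value is not below its $\beta$-value. Assume that some position in $V$ fails.

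**Selecting a loop.** If $(p,q)\in V$ fails, then Lemma 4 and (2) give options $L,R$ with
$$\bigwedge_{\lambda\in L}\alpha(\lambda)\not\le\bigvee_{\rho\in R}\beta(\rho).$$
Duplicator's answer to $L,R$ therefore fails, and so belongs to $C$. Its two values are $[a]\alpha(p')$ and $[a]\beta(q')$, where $(p',q')\in V$ is the next position. By monotonicity, $(p',q')$ fails too.

The failing positions in $V$ and their failing strategy moves thus form a finite graph without sinks. Choose a strongly connected component that no edge leaves. Let $V_0$ be its positions and $C_0\subseteq C$ its moves, so that $C_0\neq\emptyset$.

Some play consistent with the strategy eventually uses only moves of $C_0$, each infinitely often. Duplicator wins this play. We treat the case in which its top loop in $e$ is $u=v^*$, and return to the other case at the end.

For $(\lambda,\rho)\in C_0$, all nodes of $\lambda$ lie in $u$, and at least one such $\lambda$ visits $u$. Since these steps are live, $u$ is interior to $\alpha$.

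**Inserting moves.** Let $\alpha'$ be the valuation with head $u$ and elements
$$c'_\kappa=\alpha(\kappa)\wedge\bigwedge\{\beta(\rho)\mid(\lambda,\rho)\in C_0,\ \lambda\text{ visits }u,\ \lambda|u=\kappa\}. \tag{4}$$
The second conjunct is omitted when the set is empty.

Lemma 4 gives $\alpha'(u)\le\alpha(u)$. By (3), $\alpha'(p)\le\alpha(p)$ for every $p$ in $u$. We also have $\alpha'(\lambda)\le\alpha(\lambda)$ for every step from such a node. Indeed, a step that avoids $u$ is live for both valuations. For a step that visits $u$, the nodes before $u$ are interior to $\alpha$, so
$$\alpha'(\lambda)=c'_{\lambda|u}\le\alpha(\lambda|u)=\alpha(\lambda).$$

**Applying the induction hypothesis.** Let $C'$ consist of the moves $(\lambda,\rho)\in C_0$ in which $\lambda$ avoids $u$. Then $|C'|<|C|$, and condition 1 holds for $\alpha',\beta,V_0,C'$.

To check condition 2, take a strategy move $(\lambda,\rho)\notin C'$ from a position in $V_0$. If it is in $C_0$, then $\lambda$ visits $u$, and (4) gives $\alpha'(\lambda)\le\beta(\rho)$. If it is not in $C_0$, then it does not fail, and $\alpha'(\lambda)\le\alpha(\lambda)\le\beta(\rho)$. We conclude that
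$$\alpha'(p)\le\beta(q)\qquad\text{for all }(p,q)\in V_0. \tag{5}$$

**The inserted moves are dominated.** Write $u\kappa$ for a step $\kappa$ prefixed by $u$. By definition,
$$\alpha'(u)=T_{\mathrm{nx}(u)}[c'_{u\kappa}]\ \vee\ T_v[c'_{u\kappa}]. \tag{6}$$

First let $\kappa$ start at $\mathrm{nx}(u)$. This node does not lie in $u$, so no move of $C_0$ contributes to $c'_{u\kappa}$. Hence $c'_{u\kappa}=\alpha(u\kappa)=\alpha(\kappa)$. By Lemma 4, the first term of (6) equals $\alpha(\mathrm{nx}(u))$.

Next let $\kappa$ start at $v$. By Lemma 2(3), it avoids $u$, so it is live for $\alpha'$. We know that $\alpha'(\kappa)\le\alpha(\kappa)=\alpha(u\kappa)$. Consider any $(\lambda,\rho)\in C_0$ with $\lambda|u=u\kappa$. Let $a$ be its label and $(p',q')\in V_0$ the position to which it leads. By (5),
$$\alpha'(\kappa)=[a]\,\alpha'(p')\le[a]\,\beta(q')=\beta(\rho).$$
Thus $\alpha'(\kappa)\le c'_{u\kappa}$. By Lemma 4, the second term of (6) is at least $\alpha'(v)=[v]\,\alpha'(u)$.

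We have shown that $\alpha(\mathrm{nx}(u))\vee[v]\,\alpha'(u)\le\alpha'(u)$. Rule (1) now gives
$$\alpha(u)=[v]^*\,\alpha(\mathrm{nx}(u))\le\alpha'(u).$$
So $\alpha$ and $\alpha'$ agree at $u$, and by (3) at every node in $u$. Then (5) says that no position of $V_0$ fails, a contradiction.

**The dual case.** Otherwise the top loop in $f$ is some $u=v^\times$. We keep $\alpha$ and replace $\beta$ by the valuation with head $u$ and elements
$$c'_\kappa=\beta(\kappa)\vee\bigvee\{\alpha(\lambda)\mid(\lambda,\rho)\in C_0,\ \rho\text{ visits }u,\ \rho|u=\kappa\}.$$
The same argument applies with the two terms exchanged, the order reversed, and the dual of (1). ∎

Together, Lemmas 1, 3 and 5 yield the completeness theorem.

**Theorem 6.** *For all terms $e,f$, the following are equivalent.*

1. *$\mathsf{GA}^*$ derives $e\le f$.*
2. *$e\le f$ holds on every board.*
3. *$e\le f$ holds on every finite transition board.*
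4. *$e'\preceq f'$, where $e',f'$ are any guarded terms provably equal to $e,f$.*

*In particular, $\mathsf{GA}^*$ derives exactly the valid identities of game algebra with iteration.*

*Proof.* Fix $e',f'$ by Lemma 1. Soundness gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate. Soundness and Lemma 3 give $3\Rightarrow4$.

Assume 4, and take any model of $\mathsf{GA}^*$ with any values for the atoms. Let $\alpha$ and $\beta$ have head $\mathsf{exit}$, with value $1$. Let $V$ contain all reachable positions, and let $C$ contain all strategy moves labelled by literals. The remaining strategy moves compare $1$ with $1$. Lemma 5, at the initial position, gives $[e']\le[f']$. So $e\le f$ holds in every model and is derivable. ∎

The theorem also covers the possibly undetermined boards of [12]. There a game is a pair $(F,G)$ of monotone maps, one for each player. The dual exchanges the components, and iteration is $(F^*,G^\times)$. Such pairs satisfy $\mathsf{GA}^*$, with the second component ordered in reverse, and they include the determined pairs $(F,F^d)$. They therefore satisfy the same identities.

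**Example.** Put $f_1=(a\vee b)f_0$. In the running example, the moves labelled $a$ form a cycle, and (4) produces the invariant
$$i=b\vee(ae_0\wedge af_0\wedge af_1).$$
Unfolding shows that $i$ is below each of $e_0$, $f_0$ and $f_1$. Hence $b\vee ai\le i$, and (1) gives $e_0\le i\le f_0$.

## 4 Case Study: regular expressions modulo simulation

The invariant just found uses $\wedge$, although $e_0$ and $f_0$ do not. We now show how to stay within the signature of regular expressions. Domination is again the tool, but this time we collect dominated moves of the controller, which requires only joins.

### 4.1 Regular expressions as transition systems

*Expressions* are built from letters, $0$ and $1$ by $+$, composition and $*$. Here $+$ takes the place of $\vee$. An expression $h$ is *nullable* if its language contains the empty word. We then put $o(h)=1$, and otherwise $o(h)=0$.

Transitions are those of Milner [19], as presented in [5]:

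- $a\xrightarrow{a}1$, and a sum has the transitions of its summands;
- if $h\xrightarrow{a}h'$, then $hk\xrightarrow{a}h'k$ and $h^*\xrightarrow{a}h'h^*$;
- if $h$ is nullable, then $hk$ also has the transitions of $k$.

The *simulation preorder* $\precsim$ is the largest relation such that $h\precsim k$ has two consequences. First, $k$ is nullable if $h$ is. Second, every $h\xrightarrow{a}h'$ is matched by some $k\xrightarrow{a}k'$ with $h'\precsim k'$.

*Weak Kleene algebra*, $\mathsf{WKA}$, consists of the semilattice laws for $+$ with unit $0$, the axioms (G2), (G4) and (G6), and
$$0x=0,\qquad x^*=1+xx^*,\qquad x(y+1)\le x\ \Rightarrow\ xy^*\le x.$$
The last axiom is *right induction*. All operations are provably monotone, and (1) is derivable. Expressions modulo simulation equivalence form a model of $\mathsf{WKA}$ [5, Section 4].

Let $\mathsf{WKA}^+$ be $\mathsf{WKA}$ with the further Horn axiom
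$$w\le x^*(yzw+r)\ \text{ and }\ w\le(x+y+z)^*r\quad\Longrightarrow\quad w\le(x+yz)^*r. \tag{S}$$

The *moves* of an expression form a finite set of expressions of the form $ah'$:
$$M(0)=M(1)=\emptyset,\qquad M(a)=\{a1\},\qquad M(h+k)=M(h)\cup M(k),$$
$$M(hk)=M(h)k\cup M(k),\qquad M(h^*)=M(h)h^*,$$
where $M(h)k=\{a(h'k)\mid ah'\in M(h)\}$. Structural induction shows that $h\xrightarrow{a}h'$ implies $ah'\in M(h)$, and that $ah'\in M(h)$ implies $M(h')\subseteq M(h)$.

The next two lemmas are proved in Appendix B.

**Lemma 7.** *$\mathsf{WKA}$ derives:*

1. *$x^*x^*=x^*$, $\ (x+1)^*=x^*$ and $(x+y^*)^*=(x+y)^*$;*
2. *$F=x^*(tF+r)$, where $F=(x+t)^*r$;*
3. *$h=o(h)+\sum\{ah'\mid h\xrightarrow{a}h'\}$ for every expression $h$.*

**Lemma 8.** *Expressions modulo simulation equivalence satisfy* (S).

### 4.2 A finite Horn axiomatization

Axiom (S) breaks up products under a star. We first treat loops in which nothing is left to break up.

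**Lemma 9.** *Let $B$ be a possibly empty sum of letters and $K$ an expression. Let $Q(h,N)$ be the sum of the moves $m\in M(h)$ with $mN\precsim K$, with an additional summand $1$ if $N\precsim B^*K$. If $hN\precsim B^*K$, then $\mathsf{WKA}$ derives $h\le B^*Q(h,N)$.*

*Proof.* We use induction on $h$, for all $N$. The cases of $0$, $1$ and sums are immediate.

Let $h=a$. If the transition of $aN$ is matched by a transition of $K$, then $a1$ is a summand of $Q(a,N)$. Otherwise $a$ is a summand of $B$ and $N\precsim B^*K$. Then $1$ is a summand of $Q(a,N)$, and $a\le B^*\le B^*Q(a,N)$.

Let $h=h_1h_2$. The hypothesis for $h_1$ gives $h\le B^*Q(h_1,h_2N)\,h_2$. If $m$ is a move in $Q(h_1,h_2N)$, then $mh_2\le Q(h,N)$. If $1$ is a summand of $Q(h_1,h_2N)$, then $h_2N\precsim B^*K$, and the hypothesis for $h_2$ gives $h_2\le B^*Q(h_2,N)\le B^*Q(h,N)$. Therefore $h\le B^*B^*Q(h,N)=B^*Q(h,N)$.

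Let $h=k^*$. Then $N$, $hN$ and $khN$ are all simulated by $B^*K$. So $Q(k,hN)=1+r$ and $Q(h,N)=1+rh$ for the same sum of moves $r$. Put $Y=B^*(1+rh)$. The hypothesis for $k$ gives $k+1\le B^*(1+r)\le Y$. Since $h(k+1)\le hh=h$, we get
$$Y(k+1)=B^*\big(k+1+rh(k+1)\big)\le B^*(Y+rh)=B^*Y=Y.$$
Right induction gives $Yh\le Y$. As $1\le Y$, it follows that $h\le Y$. ∎

Fix an expression $e$. For any $K$, collect the moves of $e$ that $K$ dominates:
$$\lfloor K\rfloor=o(K)+\sum\{m\in M(e)\mid m\precsim K\}.$$
The following are derivable in $\mathsf{WKA}$.

- **(a)** $\lfloor K\rfloor\le\lfloor N\rfloor$ whenever $K\precsim N$.
- **(b)** $\lfloor K+N\rfloor=\lfloor K\rfloor+\lfloor N\rfloor$, because a move has exactly one transition and is not nullable.
- **(c)** $h\le\lfloor K\rfloor$ whenever $M(h)\subseteq M(e)$ and $h\precsim K$, by Lemma 7(3).

**Lemma 10.** *$\mathsf{WKA}^+$ derives $\lfloor fK\rfloor\le f\lfloor K\rfloor$ for all $f$ and $K$.*

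*Proof.* We use induction first on the total number of products and stars in $f$, and then on its length. By (a), the claim is unaffected if $f$ is replaced by an expression equal to it in $\mathsf{WKA}$.

The cases $f=0$ and $f=1$ are immediate. For $f=a$, each summand of $\lfloor aK\rfloor$ is a move $ah$ with $h\precsim K$, so (c) applies. Sums follow from (a) and (b). For products,
$$\lfloor f_1f_2K\rfloor\le f_1\lfloor f_2K\rfloor\le f_1f_2\lfloor K\rfloor.$$

Let $f=t^*$, and write $t$ as a sum of expressions that are not themselves sums.

**Some summand is a star.** Write $t=x+y^*$, with $x=0$ if there is no other summand. By Lemma 7(1), $f=(x+y)^*$, which has fewer stars.

**Some summand is a product.** Write $t=x+yz$, and put $F=fK$, $w=\lfloor F\rfloor$ and $r=\lfloor K\rfloor$. The induction hypothesis applies to $x^*$, $y$, $z$ and $(x+y+z)^*$. Lemma 7(2), (a) and (b) give
$$w=\lfloor x^*(yzF+K)\rfloor\le x^*\big(\lfloor yzF\rfloor+r\big)\le x^*(yzw+r).$$
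Since $F\precsim(x+y+z)^*K$, we also have
$$w\le\lfloor(x+y+z)^*K\rfloor\le(x+y+z)^*r.$$
Axiom (S) yields $w\le fr$, as required.

**Every summand is $0$, $1$ or a letter.** By Lemma 7(1), $f=B^*$ for a sum of letters $B$. We have $o(B^*K)=o(K)\le B^*\lfloor K\rfloor$. For a move $m=ah$ in $\lfloor B^*K\rfloor$, Lemma 9 gives $m\le B^*Q(m,1)$. Now $M(m)=\{a(1h)\}\cup M(h)$, and each of these moves is provably equal to a member of $M(e)$. Also, $1\precsim B^*K$ only if $K$ is nullable. Hence $Q(m,1)\le\lfloor K\rfloor$, and $m\le B^*\lfloor K\rfloor$. ∎

**Theorem 11.** *For all expressions $e,f$, the system $\mathsf{WKA}^+$ derives $e\le f$ if and only if $e\precsim f$.*

*Proof.* Soundness follows from [5] and Lemma 8. If $e\precsim f$, then (c) and Lemma 10 give $e\le\lfloor f1\rfloor\le f\lfloor1\rfloor$. No move is simulated by $1$, so $\lfloor1\rfloor=1$. ∎

In the running example, one application of (S) suffices, with $w=1+a^*b$, $x=b$, $y=a$, $z=a+b$ and $r=1$.

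Unlike (G6), axiom (S) is meant for deriving identities, and is not a valid implication on every board. It fails for $x=0$ and $r=1$ when $w=y=z$ exchanges two states.

### 4.3 Monodic tree languages

A *monodic tree language* [24] is a set of finite first-order terms in one variable $\Box$. Sum is union, $0=\emptyset$ and $1=\{\Box\}$. The product $xy$ replaces the occurrences of $\Box$ in trees of $x$, independently, by trees of $y$. Finally, $x^*=\bigcup_n(1+x)^n$. These languages satisfy $\mathsf{WKA}$ [24].

**Corollary 12.** *$\mathsf{WKA}^+$ derives exactly the identities of monodic tree languages.*

*Proof.* We first verify (S). If $\Box\in yz$, then $\Box$ belongs to both $y$ and $z$. So $y+z\le yz$, and the second premise gives the conclusion. Otherwise put $F=(x+yz)^*r$. The first premise decomposes any tree of $w$ so that the trees of $w$ it uses are proper subtrees. By induction on height, these lie in $F$. The tree thus lies in $x^*(yzF+r)$, which equals $F$ by Lemma 7(2).

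For completeness, suppose $e\not\precsim f$. Interpret each letter $a$ by the trees $a_k(\Box,\dots,\Box)$, with a separate symbol for each arity $k\ge0$. We find a tree in $e$ but not in $f$, by induction on the least $n$ with $e\not\precsim_n f$ (see Appendix B). If $e$ is nullable and $f$ is not, take $\Box$. Otherwise some $e\xrightarrow{a}e'$ satisfies $e'\not\precsim_{n-1}f_i$ for all $a$-successors $f_1,\dots,f_k$ of $f$. Choose $t_i$ in $e'$ but not in $f_i$. By Lemma 7(3), $a_k(t_1,\dots,t_k)$ is in $e$ but not in $f$. Every valid inequality is therefore a simulation, and Theorem 11 applies. ∎

## 5 Conclusion and Future Work

Game algebra with iteration is completely axiomatized by its iteration-free laws, unfolding and induction. Its identities are the fair alternating simulation equivalences, and the invariants needed to prove them come from inserting dominated moves. For one player, a single Horn axiom added to weak Kleene algebra makes the environment's choice unnecessary.

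Two questions lie beyond these methods. One is to add a parallel operation on games, where a simulation may have to follow several paths on each side. The other is whether regular expressions modulo bisimilarity have a finite Horn axiomatization without side conditions, since dominated moves cannot be added there.

## A Normal form and graph proofs

*Proof of Lemma 1.* By (G3) and the definition of $\times$, duals can be pushed to the atoms. We show by induction that every normal term is provably equal to a lattice combination of $1$ and active guarded terms. Such a combination is itself guarded.

Literals, $1$, joins and meets are immediate. For a product, let $s=\varphi(1,s_1,\dots,s_k)$ and $t$ already have the required form. By (G4) and its dual,
$$st=\varphi(t,s_1t,\dots,s_kt),$$
and each $s_it$ is active and guarded.

For $s^*$, write $s$ as a join of meets. A meet that contains $1$ is below $1$, and every other meet is active and guarded. If there are no meets of the second kind, then $s\le1$, and (1) gives $s^*=1$. Otherwise let $s_0$ be their join, so that $s_0\le s\le1\vee s_0$. Then $1\vee s_0s^*\le s^*$ and $1\vee ss_0^*\le s_0^*$. By (1), $s^*=s_0^*=1\vee s_0s_0^*$, which has the required form. The case of $s^\times$ is dual. ∎

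*Proof of Lemma 2.* (1) Let $p$ lie in $u$. By induction on its depth below $u$, the node $\mathrm{nx}(p)$ is $\mathrm{nx}(u)$, a loop in $u$, or the second factor of a product in $u$. Every edge from $p$ leads to a child of $p$ or to $\mathrm{nx}(p)$, and $\mathrm{nx}(u)$ does not lie in $u$. Both assertions follow.

(2) Let $u$ be the smallest occurrence in which all nodes of the walk lie. If $u$ is a loop, the walk visits it by minimality. Otherwise, by (1), the walk avoids $u$, so $u$ is binary and the walk meets both children. But (1) allows no edge from the second child into the first, a contradiction.

(3) The walk passes from the loop $u$ given by (2) into its body $v$, and later returns to $u=\mathrm{nx}(v)$. It suffices to show that, for active $v$, every path from $v$ to $\mathrm{nx}(v)$ visits a literal. This follows by induction on $v$. By (1), such a path traverses one child of a join or meet, and both factors of a product. ∎

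## B Other proofs

*Proof of Lemma 7.* (1) In each equation, the right side is below the left by monotonicity. From $xx^*\le x^*$ and $(x+1)x^*\le x^*$, axiom (G6) gives $x^*x^*\le x^*$ and $(x+1)^*\le x^*$. For $Z=(x+y)^*$, we have $yZ\le Z$ and hence $y^*Z\le Z$. So $1+(x+y^*)Z\le Z$, which gives $(x+y^*)^*\le Z$.

(2) Let $G=x^*(tF+r)$. Since $F=r+xF+tF$, rule (1) gives $G\le F$. Then $r+(x+t)G\le r+xG+tF=G$, and rule (1) gives $F\le G$.

(3) We use induction on $h$. Constants, letters and sums are immediate. Products follow from right distributivity and $0x=0$. If $h=o(h)+k$, where $k$ is the sum over the transitions of $h$, then part (1) gives $h^*=k^*=1+kk^*=1+kh^*$. Distributing $h^*$ over $k$ finishes the proof. ∎

*Proof of Lemma 8.* Let $\precsim_0$ be the total relation. Define $\precsim_{n+1}$ by the two conditions for a simulation, with successors related by $\precsim_n$. These are decreasing preorders. Their intersection is $\precsim$, because each expression has finitely many transitions.

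By induction on $n$, $K\precsim_nN$ implies $K+h\precsim_nN+h$ and $hK\precsim_nhN$ for all $h$. If $h$ is not nullable, it even implies $hK\precsim_{n+1}hN$, because every transition of $hK$ then comes from $h$.

Assume the premises of (S). If $yz$ is nullable, then so are $y$ and $z$. Hence $y\precsim yz$ and $z\precsim yz$, and the second premise gives the conclusion.

Otherwise put $F=(x+yz)^*r$. If $w\precsim_nF$, then the first premise and Lemma 7(2) give
$$w\ \precsim\ x^*(yzw+r)\ \precsim_{n+1}\ x^*(yzF+r)\ \precsim\ F.$$
Thus $w\precsim_nF$ for every $n$, and $w\precsim F$. ∎
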